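\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\fq}{\mathfrak q}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Riesz-type inequalities under gluing, without a parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.~He recently proved three gluing theorems: the reverse Riesz inequality
passes to connected sums below a common Sobolev dimension; it holds for
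Neumann operators on exterior Lipschitz domains; and the Riesz transform on
such domains is controlled by a bounded core and a whole-space model.
We give short proofs of all three, at full strength. The first two rest on
one observation. Away from a compact set, the resolvents of the glued space
and of a model differ by a solution of the homogeneous equation, and a
Caccioppoli inequality bounds this solution on the whole space. The third
follows from the second by an induction on the exponent for the Hodge
projection. No parametrix and no Fredholm theory are needed. The curvature
hypothesis in the first theorem can also be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Background}

Let $L$ be the nonnegative Laplacian of a complete Riemannian manifold, or a
real symmetric elliptic operator $-\diver(A\nabla)$ on a Euclidean domain.
For $1<p<\infty$, the Riesz inequality and its reverse are
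\begin{align}
 \|\nabla L^{-1/2}u\|_p&\le C\|u\|_p,\tag{$\mathrm R_p$}\label{R}\\
 \|L^{1/2}f\|_p&\le C\|\nabla f\|_p.\tag{$\mathrm{RR}_p$}\label{RR}
\end{align}
Both hold at $p=2$, and the first implies the second at the conjugate
exponent. Chen, Jiang, Li and Li \cite{CJLL} have shown that \eqref{R} holds
on every complete manifold when $p\le2$, as Coulhon and Duong had
conjectured. The geometry therefore matters for \eqref{R} above $2$ and for
\eqref{RR} below $2$.

Gluing affects the two inequalities differently. On $\R^n\#\R^n$, $n\ge3$,
the Riesz transform is bounded only for $p<n$ \cite{CCH}, while \eqref{RR}
holds for all $p$ \cite{HeEnds}. General stability theorems for \eqref{R}
are due to Carron \cite{Carron} and Devyver \cite{Devyver}. Exterior domains
were studied in \cite{KVZ,JL,JY}.

We give new proofs of the three main results of He \cite{He}:
\begin{enumerate}[label=\textup{(\roman*)}]
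\item the stability of \eqref{RR} under connected sums;
\item the inequality \eqref{RR} for exterior Neumann problems;
\item the transfer of \eqref{R} from two models to an exterior domain.
\end{enumerate}

\subsection*{Reverse stability on connected sums}

All manifolds are connected. Let $M,M_1,\dots,M_\ell$ be complete and of
equal dimension. We call $M$ a connected sum of the $M_j$ if, for some
compact sets $K\subset M$ and $K_j\subset M_j$, the set $M\setminus K$ is a
disjoint union of open sets $E_j$ isometric to $M_j\setminus K_j$.
The Nash inequality of dimension $\nu$ is
\begin{equation}\tag{$\mathrm N_\nu$}\label{N}
 \|f\|_2\le C\|\nabla f\|_2^{\vartheta}\,\|f\|_1^{1-\vartheta},
 \qquad \vartheta=\frac{\nu}{\nu+2}.
\end{equation}
On a manifold, \eqref{N} and \eqref{RR} refer to $f\in C_c^\infty$.

\begin{theorem}[{\cite[Theorem~1.1]{He}}]\label{thm:sum}
Let $\nu\ge2$ and $1<p<\nu$. Suppose that each $M_j$ has Ricci curvature
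bounded below and satisfies \eqref{N} and \eqref{RR}. Then every connected
sum of the $M_j$ satisfies \eqref{RR}.
\end{theorem}

For $\nu>2$ the hypothesis in \cite{He} is the Sobolev inequality
$\|f\|_{2\nu/(\nu-2)}\le C\|\nabla f\|_2$, which gives \eqref{N} by H\"older's
inequality. For $\nu=2$ it is \eqref{N} itself. Our proof treats the two
cases together.

\subsection*{Exterior Lipschitz domains}

Let $n\ge2$, and let $\Omega\subset\R^n$ be a connected Lipschitz domain whose
complement is compact and nonempty. Coefficient fields are always
measurable, real, symmetric, bounded and uniformly elliptic. Given such a
field $A$ on $\R^n$, write $L_D$ and $L_N$ for $-\diver(A\nabla)$ on $\Omega$
with Dirichlet and Neumann conditions.

\begin{theorem}\label{thm:ext}
For $1<p<\infty$, the inequality \eqref{RR} holds for $L_N$ on
$C_c^\infty(\overline\Omega)$ and for $L_D$ on $C_c^\infty(\Omega)$.
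\end{theorem}

The Neumann case is \cite[Theorem~1.4]{He}. The Dirichlet case is
\cite[Theorem~1.3]{JL}; our argument does not distinguish between them.

Now fix $R_-<R_c$ with $\R^n\setminus\Omega\subset B(0,R_-)$, and a coefficient
field $A_\infty$ on $\R^n$ that equals $A$ for $|x|>R_-$. Put
$L_\infty=-\diver(A_\infty\nabla)$ and $\Omega_c=\Omega\cap B(0,R_c)$. For
$B\in\{D,N\}$, let $L_{c,B}$ be $-\diver(A\nabla)$ on $\Omega_c$, with
condition $B$ on the whole boundary. Let $P_B$ be the supremum of the $r\ge2$
such that
\[
 \nabla L_\infty^{-1/2}\ \text{ on }L^q(\R^n)
 \qquad\text{and}\qquad
 \nabla(1+L_{c,B})^{-1/2}\ \text{ on }L^q(\Omega_c)
\]
are both bounded whenever $2\le q<r$.

\begin{theorem}[{\cite[Theorem~1.5]{He}}]\label{thm:fwd}
The inequality \eqref{R} holds on $\Omega$
\begin{enumerate}[label=\textup{(\roman*)}]
\item for $L_N$, if $n\ge2$ and $1<p<P_N$;
\item for $L_D$, if $n\ge3$ and $1<p<\min\{n,P_D\}$.
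\end{enumerate}
\end{theorem}

This covers both forms of the statement in \cite{He}. The first is the case
$A_\infty=A$, and the core coefficient $A_0$ of the second equals $A$ on
$\Omega_c$.

\subsection*{Comparison with previous results}

The proofs in \cite{He} start from Carron's parametrix for the Poisson
semigroup and estimate its error. Theorem~\ref{thm:sum} is obtained there
from Carron's error bounds, a Wronskian identity and, for $\nu=2$, a sharp
Lorentz--Sobolev inequality. Theorem~\ref{thm:ext} needs a second, recentred
parametrix with a form-valued error. Theorem~\ref{thm:fwd} needs, in addition,
a Fredholm theory on homogeneous Sobolev spaces and an integrated correction
term.

We never differentiate a cutoff twice or estimate a commutator in Part~1.
Instead, Proposition~\ref{prop:compare} shows directly that
$\|L_X^{1/2}f\|_p\lesssim\|L_Y^{1/2}f\|_p$ when $f$ lives in an end shared by
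$X$ and its model $Y$. Theorems~\ref{thm:sum} and~\ref{thm:ext} then follow by
a partition of unity. No result of \cite{He} or \cite{Carron} is used. Apart
from textbook analysis, Theorem~\ref{thm:sum} relies only on the
Nash--Varopoulos estimates \eqref{eq:NV} and Bakry's local inequality. The
further results quoted for domains, listed in Section~\ref{sec:ext}, are also
assumed in \cite{He}.

Several ideas are borrowed. Comparing a square root with that of a model goes
back to Killip, Visan and Zhang \cite{KVZ} and Jiang and Lin \cite{JL}, who
use pointwise heat kernel differences for Dirichlet obstacles. Resolvent
formulas are used on manifolds with ends in \cite{CCH,HeEnds}.
Lemma~\ref{lem:cacc} is the classical computation behind Moser's iteration
and Yau's Liouville theorem \cite{Yau}. The content of Lemma~\ref{lem:nash} is
known from \cite{GS,Devyver}. The passage from the reverse inequality and the
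Hodge projection to \eqref{R} is due to Auscher and Coulhon
\cite[Lemma~0.1]{AC}. Jiang and Yang \cite{JY} apply it to exterior Dirichlet
problems, with a cutoff and bootstrap argument in the manner of \cite{AGG}.
Part~2 is a variant of that scheme, in which duality replaces the solvability
theory.

There are also other approaches to \eqref{RR}. Devyver and Russ \cite{DR} use
Hardy inequalities and a Calder\'on--Zygmund decomposition, and it is remarked
in \cite{JY} that their method extends to $L_N$. A later paper of He
\cite{HeScale} proves \eqref{RR} on any complete manifold up to a term
$\|f/\rho\|_p$, where $\rho$ is a curvature scale. Both routes require a Hardy
inequality, which is not among the hypotheses of Theorem~\ref{thm:sum}.

\subsection*{Organization}

Part~1 contains the proofs of Theorem~\ref{thm:sum} (Section~\ref{sec:sum})
and Theorem~\ref{thm:ext} (Section~\ref{sec:ext}). Part~2 bounds the Hodge
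projection and deduces Theorem~\ref{thm:fwd}. Part~3 removes the curvature
hypothesis. All our operators are real, so we work with real functions.

\part{Stability of the reverse inequality}

\section{Connected sums}\label{sec:sum}

A \emph{space} $X$ is a complete manifold with $A=I$, or $\R^n$ with a
coefficient field $A$, or $\Omega$ with $A$ and a boundary condition. Its test
class $\cD_X$ is $C_c^\infty(X)$, except that it is
$C_c^\infty(\overline\Omega)$ in the Neumann case. Let $\cV_X$ be the closure
of $\cD_X$ in $W^{1,2}$, and let $L_X$ be the operator of the form
$\fq_X(u,v)=\int A\nabla u\cdot\nabla v$ on $\cV_X$. The operators $e^{-tL_X}$
and $\lambda(\lambda+L_X)^{-1}$ are contractions on every $L^r$.

If \eqref{N} holds on $\cD_X$, then $\ker L_X=\{0\}$, and the theorems of Nash
and Varopoulos (see \cite{Var} and \cite[Chapter~II]{VSC}) give
\begin{equation}\label{eq:NV}
 \|e^{-tL_X}h\|_\infty\lesssim t^{-\nu/(2r)}\|h\|_r,
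 \qquad
 \|L_X^{-1/2}g\|_{q^*}\lesssim\|g\|_q,
\end{equation}
for $1\le r<\infty$, $1<q<\nu$ and $1/q^*=1/q-1/\nu$.

A \emph{glued space} $X$, with models $Y_j$ and ends $E_j$, is one of the
following.
\begin{itemize}
\item A connected sum, with $Y_j=M_j$. On $E_j$ put $\delta_j=\dist(\cdot,K)$.
This also equals $\dist(\cdot,K_j)$, since both are the shortest time in which
a unit-speed geodesic can leave $E_j$.
\item The domain $\Omega$, with the single model $Y_1=\R^n$ and the same $A$.
Here $E_1=\{|x|>R\}$ and $\delta_1=|x|-R$, where
$\R^n\setminus\Omega\subset B(0,R)$.
\end{itemize}
Extended by zero, $\delta_j$ is Lipschitz on both $X$ and $Y_j$. The sets
$\{a\le\delta_j\le b\}$ with $0<a<b$ are compact in $E_j$. Functions supported
in $E_j$ are regarded as functions on either space.

\subsection{A Caccioppoli inequality}

We say that $w\in\cV_X$ is \emph{$\lambda$-harmonic off} a set $S$ if
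$\fq_X(w,\varphi)+\lambda\int w\varphi=0$ for all $\varphi\in\cV_X$ that vanish
on $S$.

\begin{lemma}\label{lem:cacc}
Let $\psi:X\to[0,1]$ be Lipschitz and vanish on $S$. Let $1<\sigma<\infty$,
and let $k\ge1$ be an integer. If $\lambda>0$ and $w$ is $\lambda$-harmonic off
$S$, then
\[
 \lambda^k\int\psi^{2k}|w|^\sigma\le C\int|\nabla\psi|^2|w|^\sigma,
\]
with $C$ independent of $\lambda$ and $w$.
\end{lemma}

\begin{proof}
For $0<\varepsilon<1$ put
$m(t)=\bigl(\max\{\varepsilon,\min\{|t|,1/\varepsilon\}\}\bigr)^{\sigma-2}$.
The function $t\,m(t)$ is Lipschitz, with derivative at least $c\,m(t)$, where
$c=\min\{1,\sigma-1\}$. Write $m=m(w)$ and $|\xi|_A^2=A\xi\cdot\xi$. Testing
with $\psi^{2i}wm$ gives
\begin{align*}
 \lambda\int\psi^{2i}w^2m
 &\le\int\bigl(2i\,\psi^{2i-1}|w|\,|\nabla\psi|_A|\nabla w|_A
        -c\,\psi^{2i}|\nabla w|_A^2\bigr)m\\
 &\le\frac{i^2}{c}\int\psi^{2i-2}|\nabla\psi|_A^2\,w^2m .
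\end{align*}
Combine these inequalities for $i=k,\dots,1$ and let $\varepsilon\to0$. The
limit is justified by Fatou's lemma and dominated convergence, since
$w^2m\to|w|^\sigma$ and $w^2m\le w^2+|w|^\sigma$.
\end{proof}

\subsection{Nash inequality on glued spaces}

Choose smooth functions $\rho_j:X\to[0,1]$ equal to $0$ on $\{\delta_j\le5\}$
and to $1$ on $\{\delta_j\ge6\}$, and put $\rho_0=1-\sum_{j\ge1}\rho_j$. Fix a
bounded connected Lipschitz domain $U\subset X$ that contains every point at
which $\max_j\delta_j\le6$.

\begin{lemma}\label{lem:nash}
If all the models satisfy \eqref{N}, then so does $X$. If in addition
$1<p<\nu$ and $Y_1$ satisfies \eqref{RR}, then
\begin{equation}\label{eq:hyp}
 \|f\|_{L^p(U)}\lesssim\|\nabla f\|_p,\qquad f\in\cD_X.
\end{equation}
\end{lemma}

\begin{proof}
Let $c$ be the mean of $f$ over $U$, and define $f_j=c+\rho_j(f-c)$ on $Y_j$.
This function equals $f$ on $\{\delta_j\ge6\}$ and $c$ on $\{\delta_j\le5\}$.
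Hence $f_j\in\cD_{Y_j}$, and for $1<q<\infty$,
\[
 |c|\lesssim\|f_j\|_q,\qquad \|f_j\|_1\lesssim\|f\|_1,\qquad
 \|\nabla f_j\|_q\lesssim\|\nabla f\|_q .
\]
The last bound is Poincar\'e's inequality on $U$. Consequently
\[
 \|f\|_2\lesssim\|f-c\|_{L^2(U)}+\sum_j\|f_j\|_2,
\]
and \eqref{N} on $Y_j$ bounds $\|f_j\|_2$ by
$C\|\nabla f\|_2^\vartheta\|f\|_1^{1-\vartheta}$. The Gagliardo--Nirenberg and
Poincar\'e inequalities on $U$ give the same bound for $\|f-c\|_{L^2(U)}$,
provided $\dim X\le\nu$. That condition follows by testing \eqref{N} on small
bumps in $Y_1$.

For \eqref{eq:hyp} it suffices, by Poincar\'e's inequality, to bound $c$. By
\eqref{eq:NV} and \eqref{RR} on $Y_1$,
\[
 |c|\lesssim\|f_1\|_{p^*}\lesssim\|L_{Y_1}^{1/2}f_1\|_p
 \lesssim\|\nabla f_1\|_p\lesssim\|\nabla f\|_p.\qedhere
\]
\end{proof}

\subsection{Comparison of the square roots}

Fix one end, omit its index, and put $F=\{\delta\ge5\}$.

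\begin{proposition}\label{prop:compare}
Suppose that $X$ and $Y$ satisfy \eqref{N} with $\nu\ge2$, and let $1<p<\nu$.
Then
\[
 \|L_X^{1/2}f\|_p\lesssim\|L_Y^{1/2}f\|_p
\]
for all $f\in\cD_Y$ supported in $F$.
\end{proposition}

\begin{proof}
All cutoffs in this proof are Lipschitz functions of $\delta$ with values in
$[0,1]$. Let $\chi$ equal $0$ on $\{\delta\le2\}$ and $1$ on $\{\delta\ge3\}$.
For a function $h$ on $Y$, define functions on $X$ by
\[
 Z_\lambda h=(\lambda+L_X)^{-1}(\one_Fh)-\chi\,(\lambda+L_Y)^{-1}(\one_Fh),
 \qquad
 Th=\int_0^\infty\lambda^{1/2}|Z_\lambda h|\dd\lambda .
\]
By the spectral theorem,
$L^{1/2}f=\frac1\pi\int_0^\infty\lambda^{-1/2}
\bigl(f-\lambda(\lambda+L)^{-1}f\bigr)\dd\lambda$
as an improper integral in $L^2$, for $L=L_X$ and for $L=L_Y$. Since
$\chi f=f=\one_Ff$, it follows that
\begin{equation}\label{eq:diff}
 \bigl|L_X^{1/2}f-\chi L_Y^{1/2}f\bigr|\le Tf\quad\text{a.e.}
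\end{equation}

\emph{Step 1: the resolvent difference.}
Let $1<q<\nu$, $r=q^*$ and $1<\sigma\le r$. We claim that
\begin{equation}\label{eq:key}
 \lambda^{1/2}\|Z_\lambda h\|_\sigma\lesssim\lambda^{1/q-1/\sigma-1}\|h\|_r,
 \qquad\lambda>0.
\end{equation}
Since $Z_\lambda$ is bounded on $L^r$, Fatou's lemma lets us assume that
$h\in L^2\cap L^r$. Normalize $\|h\|_r=1$ and write
$z=Z_\lambda h=w_X-\chi w_Y$, where $w_X,w_Y$ are the two resolvents applied
to $\one_Fh$.

If $\varphi\in\cV_X$ vanishes on $\{2\le\delta\le3\}$, then
\[
 \fq_X(\chi w_Y,\varphi)+\lambda\int\chi w_Y\varphi
 =\fq_Y(w_Y,\chi\varphi)+\lambda\int w_Y\chi\varphi=\int_Fh\varphi .
\]
So $z$ is $\lambda$-harmonic off $\{2\le\delta\le3\}$. Apply
Lemma~\ref{lem:cacc} with $k=1$ and a cutoff equal to $0$ on that set and to
$1$ outside the compact set $V=\{1\le\delta\le4\}$. This gives
\begin{equation}\label{eq:loc}
 \|z\|_\sigma\lesssim(1+\lambda^{-1/\sigma})\|z\|_{L^\sigma(V)}
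 \lesssim(1+\lambda^{-1/\sigma})
   \bigl(\|w_X\|_{L^r(V)}+\|w_Y\|_{L^r(V)}\bigr).
\end{equation}

Let $w$ be $w_X$ or $w_Y$. For $\lambda\le1$, contractivity and \eqref{eq:NV}
give
\[
 \|w\|_{L^r(V)}\lesssim\int_0^\infty e^{-\lambda t}(1+t)^{-\nu/(2r)}\dd t
 \le\int_0^\infty e^{-\lambda t}(1+t)^{1/2-1/q}\dd t
 \lesssim\lambda^{1/q-3/2}.
\]
Here we used $\frac{\nu}{2r}=\frac{\nu}{2q}-\frac12\ge\frac1q-\frac12$, which
is where $\nu\ge2$ enters. For $\lambda\ge1$, note that $w$ is
$\lambda$-harmonic off $F$. Lemma~\ref{lem:cacc}, with exponent $r$, with
$k\ge2r$, and with a cutoff equal to $1$ on $V$ and $0$ on $F$, gives
\[
 \|w\|_{L^r(V)}\lesssim\lambda^{-2}\|w\|_r\le\lambda^{-3}.
\]
Inserting these two bounds in \eqref{eq:loc} proves \eqref{eq:key}; for
$\lambda\ge1$ use $1/q-1/\sigma-1>-2$.

\emph{Step 2: integration in $\lambda$.}
Let $\|h\|_r=1$ and $\alpha>0$, and fix $1<\sigma<q$. Split the integral
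defining $Th$ at $\lambda=\alpha^q$. By \eqref{eq:key}, the part over
$(0,\alpha^q)$ has $L^r$ norm at most $C\alpha^{1-q/r}$, and the rest has
$L^\sigma$ norm at most $C\alpha^{1-q/\sigma}$. Chebyshev's inequality yields
\[
 |\{Th>2\alpha\}|\lesssim
 \alpha^{-r}\alpha^{r-q}+\alpha^{-\sigma}\alpha^{\sigma-q}=2\alpha^{-q}.
\]
Thus $T$ maps $L^{q^*}$ to weak $L^q$. By \eqref{eq:NV}, the sublinear operator
$TL_Y^{-1/2}$ is of weak type $(q,q)$ for every $1<q<\nu$. The Marcinkiewicz
theorem makes it bounded on $L^p$. Hence
$\|Tf\|_p\lesssim\|L_Y^{1/2}f\|_p$, and \eqref{eq:diff} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sum}}

\begin{proposition}\label{prop:glue}
Let $\nu\ge2$ and $1<p<\nu$. Let $X$ be a glued space whose models satisfy
\eqref{N} and \eqref{RR}. Suppose that
\begin{equation}\label{eq:inhom}
 \|L_X^{1/2}f\|_p\lesssim\|\nabla f\|_p+\|f\|_p
\end{equation}
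for all $f\in\cD_X$ that vanish outside $U$. Then $X$ satisfies \eqref{RR}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:nash}, $X$ satisfies \eqref{N}. Write
$f=\sum_{j\ge0}\rho_jf$. For $j\ge1$, Proposition~\ref{prop:compare} gives
\[
 \|L_X^{1/2}(\rho_jf)\|_p\lesssim\|L_{Y_j}^{1/2}(\rho_jf)\|_p
 \lesssim\|\nabla(\rho_jf)\|_p\lesssim\|\nabla f\|_p+\|f\|_{L^p(U)}.
\]
For $j=0$ the same final bound follows from \eqref{eq:inhom}. Sum over $j$ and
apply \eqref{eq:hyp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
The Ricci curvature of the connected sum is bounded below. On any complete
manifold with this property, \eqref{eq:inhom} holds for all $f\in C_c^\infty$
and $1<p<\infty$, by Bakry's theorem \cite[Section~4]{Bakry}. So
Proposition~\ref{prop:glue} applies.
\end{proof}

\section{Exterior Lipschitz domains}\label{sec:ext}

We quote three results on real symmetric coefficients.
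\begin{enumerate}[label=\textup{(\alph*)}]
\item On $\R^n$, \eqref{RR} holds for $1<p<\infty$ \cite{AT98}.
\item On $\Omega$, with either boundary condition, the inhomogeneous estimate
\eqref{eq:inhom} holds for all test functions and $1<p<\infty$
\cite[Theorem~1]{AT01}.
\item The Riesz transforms on $\R^n$ and on $\Omega$, and
$\nabla(1+L_{c,B})^{-1/2}$ on $\Omega_c$, are bounded on $L^q$ for $1<q\le2$
\cite{DM,Sikora}. These are also special cases of \cite[Section~5]{CJLL}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
The model $\R^n$ satisfies \eqref{N} with $\nu=n$. For $p<2$, (a) and (b) are
the remaining hypotheses of Proposition~\ref{prop:glue}. For $p\ge2$, use (c)
at the exponent $p'$ in the identity
\[
 \int(L_B^{1/2}f)\,g=\int A\nabla f\cdot\nabla L_B^{-1/2}g .\qedhere
\]
\end{proof}

\part{Stability of the Riesz inequality}

\section{The exterior Hodge projection}\label{sec:hodge}

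In this part, either $B=N$ and $P=P_N$, or $B=D$, $n\ge3$ and
$P=\min\{n,P_D\}$. In view of (c), we may assume that $P>2$.

\subsection{The energy space}

Let $\dot\cV(\R^n)$ consist of the functions in $W^{1,2}_{\rm loc}$ with
gradient in $L^2$. Let $\dot\cV$ consist of the functions on $\Omega$ that have
gradient in $L^2$ and belong to $W^{1,2}(\Omega\cap B(0,R))$ for all $R$. When
$B=D$, we also require that they vanish on $\partial\Omega$ and lie in
$L^{2^*}$. Here $s^*=ns/(n-s)$.

Recall Sobolev's theorem: if $n\ge3$, each $v\in\dot\cV(\R^n)$ lies in $L^{2^*}$
after adding a constant, and then
\begin{equation}\label{eq:sob}
 \|v\|_{s^*}\lesssim\|\nabla v\|_s,\qquad 1<s<n.
\end{equation}

\begin{lemma}\label{lem:dense}
Let $1<q\le2$, and let $v\in\dot\cV$ have gradient in $L^q$. Then $\nabla v$ is
a limit in $L^2\cap L^q$ of gradients of test functions. The same holds on
$\R^n$.
\end{lemma}

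\begin{proof}
Let $\eta\in C_c^\infty(B(0,2))$ equal $1$ on $B(0,1)$, and put
$v_k=\eta(\cdot/k)(v-c_k)$. For $B=D$ take $c_k=0$; otherwise let $c_k$ be the
mean of $v$ on $\{k<|x|<2k\}$. For $s\in\{2,q\}$,
\[
 \|\nabla v_k-\nabla v\|_s\lesssim
 \|\nabla v\|_{L^s(|x|>k)}+k^{-1}\|v-c_k\|_{L^s(k<|x|<2k)}\longrightarrow0 .
\]
This follows from \eqref{eq:sob} and H\"older's inequality when $B=D$, and from
Poincar\'e's inequality on the annulus otherwise. Each $v_k$ is a $W^{1,2}$
limit of test functions supported in a fixed ball, hence also a $W^{1,q}$
limit.
\end{proof}

Give $L^2(\Omega;\R^n)$ the inner product $\int AF\cdot G$. The subspace
$\nabla\dot\cV$ is closed, by Poincar\'e's inequality or \eqref{eq:sob}. By
Lemma~\ref{lem:dense}, $\cR=\nabla L_B^{-1/2}$ is therefore an isometry of
$L^2(\Omega)$ onto $\nabla\dot\cV$. The analogous statement holds for
$\cR_\infty=\nabla L_\infty^{-1/2}$. The Hodge projection $\Pi=\cR\cR^*$ is the
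orthogonal projection onto $\nabla\dot\cV$. Thus $\Pi F=\nabla v$, where
$v\in\dot\cV$ and
\begin{equation}\label{eq:weak}
 \int A\nabla v\cdot\nabla\varphi=\int AF\cdot\nabla\varphi,
 \qquad\varphi\in\dot\cV .
\end{equation}
Since $\Pi$ is self-adjoint, it is bounded on $L^q$ if and only if it is
bounded on $L^{q'}$.

\subsection{Localization}

Let $P'<q<P$. By (c) and the definition of $P$, both model transforms are
bounded on $L^q$ and on $L^{q'}$. Write $\cV_c$ for the form domain of
$H=1+L_{c,B}$. For $w\in\dot\cV(\R^n)$ and $w\in\cV_c$ respectively, we have
\begin{align}
 \|\nabla w\|_q&\lesssim\sup\Bigl\{\int A_\infty\nabla w\cdot\nabla\varphi:\
   \varphi\in\dot\cV(\R^n),\ \|\nabla\varphi\|_{q'}\le1\Bigr\},\label{eq:M1}\\
 \|\nabla w\|_q&\lesssim\sup\Bigl\{\int(A\nabla w\cdot\nabla\varphi+w\varphi):\
   \varphi\in\cV_c,\ \|\varphi\|_{W^{1,q'}}\le1\Bigr\}.\label{eq:M2}
\end{align}
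To see \eqref{eq:M1}, write $\nabla w=\cR_\infty u$ and take
$\nabla\varphi=\cR_\infty g$ with $g\in L^2\cap L^{q'}$. The integral equals
$\int ug$, and $\|\nabla\varphi\|_{q'}\lesssim\|g\|_{q'}$. So the supremum
controls $\|u\|_q$, and hence $\|\nabla w\|_q$. For \eqref{eq:M2}, argue in
the same way with $w=H^{-1/2}u$ and $\varphi=H^{-1/2}g$, noting that $H^{-1/2}$
is a contraction on $L^{q'}$.

\begin{lemma}\label{lem:local}
Let $P'<q<P$ and $1<s<\infty$, with $1/s-1/q\le1/n$. Then
\[
 \|\Pi F\|_q\lesssim\|F\|_q+\|\Pi F\|_{L^s(\Omega_c)},\qquad F\in L^2\cap L^q.
\]
\end{lemma}

\begin{proof}
Denote the right side by $m$, and assume it is finite. Write $\Pi F=\nabla v$,
where $v$ has mean zero on $\Omega_c$ if $B=N$. For either boundary condition,
the Sobolev--Poincar\'e inequality gives $\|v\|_{L^q(\Omega_c)}\lesssim m$.

Let $\rho$ be smooth, equal to $0$ near $\{|x|\le R_-\}$ and to $1$ near
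$\{|x|\ge R_c\}$. Let $\zeta$ be $\rho$ or $1-\rho$. Whenever
$\zeta\varphi\in\dot\cV$, equation \eqref{eq:weak} gives
\[
 \int A\nabla(\zeta v)\cdot\nabla\varphi
 =\int AF\cdot\nabla(\zeta\varphi)+\int vA\nabla\zeta\cdot\nabla\varphi
  -\int\varphi A\nabla\zeta\cdot\nabla v .
\]
Since $\nabla\zeta$ is supported in $\Omega_c$ and
$W^{1,q'}(\Omega_c)\subset L^{s'}(\Omega_c)$, we get
\begin{equation}\label{eq:cut}
 \Bigl|\int A\nabla(\zeta v)\cdot\nabla\varphi\Bigr|
 \lesssim m\bigl(\|\nabla\varphi\|_{q'}+\|\varphi\|_{L^{q'}(\Omega_c)}\bigr).
\end{equation}

For $\zeta=1-\rho$, we have $\zeta v\in\cV_c$, and every $\varphi\in\cV_c$ is
admissible in \eqref{eq:cut}. Also
$|\int\zeta v\varphi|\lesssim m\|\varphi\|_{q'}$. So \eqref{eq:M2} gives
$\|\nabla(\zeta v)\|_q\lesssim m$.

For $\zeta=\rho$, we have $\zeta v\in\dot\cV(\R^n)$, and $A=A_\infty$ on its
support. In \eqref{eq:M1} we are free to add a constant to $\varphi$. If $B=N$,
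make its mean on $\Omega_c$ zero. If $B=D$, make it belong to $L^{2^*}$. In both
cases $\zeta\varphi\in\dot\cV$ and
$\|\varphi\|_{L^{q'}(\Omega_c)}\lesssim\|\nabla\varphi\|_{q'}$. For $B=D$ this
uses \eqref{eq:sob} and $q'<n$. So \eqref{eq:M1} and \eqref{eq:cut} give
$\|\nabla(\zeta v)\|_q\lesssim m$ again. Adding the two pieces proves the lemma.
\end{proof}

\begin{proposition}\label{prop:hodge}
The projection $\Pi$ is bounded on $L^q$ for $P'<q<P$.
\end{proposition}

\begin{proof}
Suppose that $\Pi$ is bounded on $L^s$, and hence on $L^{s'}$, where
$2\le s<q<P$ and $1/s-1/q\le1/n$. Let $G\in L^2$ vanish outside $\Omega_c$.
Lemma~\ref{lem:local}, for the pair $(q',s')$, gives
\[
 \|\Pi G\|_{q'}\lesssim\|G\|_{q'}+\|\Pi G\|_{s'}\lesssim\|G\|_{s'} .
\]
By duality, $\|\Pi F\|_{L^s(\Omega_c)}\lesssim\|F\|_q$ for $F\in L^2\cap L^q$.
The same lemma, for the pair $(q,s)$, now shows that $\Pi$ is bounded on $L^q$.
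Starting from $s=2$, we reach any $q\in(2,P)$ in finitely many steps. Duality
gives the exponents below $2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:fwd}}

The range $p\le2$ is (c), so let $2<p<P$. For test functions $f$ we have
$\cR^*\nabla f=L_B^{1/2}f$, so Theorem~\ref{thm:ext} says that
\[
 \|\cR^*\nabla f\|_{p'}\lesssim\|\nabla f\|_{p'}.
\]
By Lemma~\ref{lem:dense} and Fatou's lemma, this extends to all $f\in\dot\cV$
with $\nabla f\in L^{p'}$. For $F\in L^2\cap L^{p'}$,
Proposition~\ref{prop:hodge} shows that $\Pi F$ is such a gradient, and
\[
 \|\cR^*F\|_{p'}=\|\cR^*\Pi F\|_{p'}\lesssim\|\Pi F\|_{p'}\lesssim\|F\|_{p'}.
\]
By duality, $\cR$ is bounded on $L^p$.\qed

\part{An application}

\section{Ends with unbounded curvature}

Curvature was used only to obtain \eqref{eq:inhom} for functions supported in
one fixed compact set. That estimate is true on every complete manifold, which
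settles the part of \cite[Problem~9.1]{He} concerning the Ricci bound.

\begin{corollary}
Theorem~\ref{thm:sum} holds with no assumption on the curvature.
\end{corollary}

\begin{proof}
The required estimate is contained in \cite[Theorem~A]{HeScale}; here is a
direct argument. Let $d=\dim M$, and let $\zeta$ be a smooth function with
compact support in a chart. The map $u\mapsto\zeta u$ is bounded from
$L^p(\R^d)$ to $L^p(M)$, and from $W^{2,p}(\R^d)$ to the domain $D_p(L_M)$ of
$L_M$ in $L^p$. The operator $1+L_M$ has bounded imaginary powers on $L^p$
\cite{Cowling}. Hence, by \cite[Theorem~1.15.3]{Triebel},
\[
 [L^p(M),D_p(L_M)]_{1/2}=D_p\bigl((1+L_M)^{1/2}\bigr)=D_p(L_M^{1/2}).
\]
Complex interpolation gives
$\|L_M^{1/2}(\zeta u)\|_p\lesssim\|u\|_{W^{1,p}(\R^d)}$. A finite partition of
unity over $\overline U$ yields \eqref{eq:inhom}, and
Proposition~\ref{prop:glue} applies.
\end{proof}

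\end{document}
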